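\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fox}{\mathbin{\triangleright}}

\begin{document}

\title[Roseman moves with triple points]{Short proofs of the independence of Roseman moves with triple points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawamura, Oshiro and Tanaka proved that every surface-link diagram has an equivalent diagram, with equally many triple points, that cannot be reached without a Roseman move of type $T1$ or $T2$. They also found two diagrams of an $S^2$-knot that cannot be connected without the tetrahedral move $T2$. We give short proofs of both theorems. The first comes down to the braid relation and a single coloring. For the second, we push two fingers over a diagram of the spun trefoil and count triple points modulo two. We also show that type $T1$ alone is unavoidable in the first theorem, which answers two questions of these authors.
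\end{abstract}

\maketitle

\section{Introduction}

By a \emph{surface-link} we mean a closed smooth surface in $\R^4$, possibly disconnected or non-orientable, considered up to ambient isotopy. A \emph{diagram} is a generic projection of it to $\R^3$, together with a record of the order of the heights, that is, of the fourth coordinates, over each multiple point. Its singularities are double curves, triple points and branch points. Cutting the lower part of the surface along each double curve divides the diagram into \emph{sheets}.

Roseman \cite{Ros} showed that any two diagrams of a surface-link are connected by isotopies of $\R^3$ and local moves of seven types; see also \cite{CS}. Each move takes place in a $3$-ball, over which the surface consists of at most four disks, totally ordered by height. In the notation of \cite{KOT}, the moves and their inverses are as follows.
\begin{itemize}
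\item $B1$, $B2$ (one disk). Two branch points appear. They are the ends of a new double arc in $B1$, and they break a double arc in two in $B2$.
\item $D1$, $D2$ (two embedded disks). The disks pass through an elliptic or a hyperbolic tangency.
\item $BT$ (two disks). A branch point of one disk passes through the other, embedded, disk, and a triple point appears on its double arc.
\item $T1$ (three embedded disks). Two triple points appear.
\item $T2$ (four embedded disks). The disks pass through a quadruple point. This is the \emph{tetrahedral move}.
\end{itemize}

\subsection{Problem}
We ask which of these types are unavoidable between two given diagrams.

\begin{defi}[\cite{KOT}]
Let $S$ be a set of types. A pair of diagrams of one surface-link is \emph{$S$-dependent} if the diagrams cannot be connected by Roseman moves whose types all lie outside $S$.
\end{defi}

Jab{\l}onowski \cite{Jab} found a $\{T1,T2,BT\}$-dependent pair for the trivial link of a sphere and a torus. Kawamura \cite{Kaw} found $\{T1\}$- and $\{T2\}$-dependent pairs for trivial $S^2$-links with three and four components, respectively. Kawamura, Oshiro and Tanaka \cite{KOT} then obtained results that apply to connected surfaces. Our aim is to prove their two theorems more simply.

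\subsection{Results}

\begin{theorem}[\cite{KOT}]\label{thm:one}
Let $D$ be any diagram of any surface-link $F$. Then $F$ has a diagram $D'$, with as many triple points as $D$, such that $(D,D')$ is $\{T1,T2\}$-dependent.
\end{theorem}

For this theorem we keep the strategy of \cite{KOT}: add a spun unknotted arc, and count colorings by a three-element algebra that is not a quandle. The algebra is theirs, and was found independently by Cheng and Gao \cite{CG}. The saving here is modest and lies in the verification. The arc, for which we claim no novelty, is given by a braid word and is unknotted by the braid relation. One coloring of it is enough, so that its colorings need not be enumerated. Section~\ref{sec:one} contains the whole proof, including the invariance of the count.

\begin{theorem}\label{thm:two}
Let $D$ be a diagram without triple points. Suppose that it has a Fox $3$-coloring in which three different colors meet at some double point. Then the same surface-link has a diagram $D'$ such that $(D,D')$ is $\{T2\}$-dependent. In particular, the spun trefoil is an $S^2$-knot with a $\{T2\}$-dependent pair of diagrams.
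\end{theorem}

The existence of such a pair for some $S^2$-knot is the second theorem of \cite{KOT}. The proof there compares the $3$-twist-spun trefoil with the half-roll-spun figure-eight knot. It needs the theorem of Kanenobu and Teragaito that these two knots are equivalent, and it evaluates signed weights, for the tetrahedron quandle, at the $18$ and $12$ triple points of two motion pictures. Section~\ref{sec:two} needs none of this. We retain only the idea, used in \cite{KOT} and earlier for classical knots in \cite{CESS}, of a weight that fails the cocycle condition. Our weight is a count modulo two, and only one triple point contributes to it in our example.

Section~\ref{sec:three}, which is not needed for the two proofs, sharpens Theorem~\ref{thm:one}.

\begin{theorem}\label{thm:three}
In Theorem~\ref{thm:one}, the pair $(D,D')$ can be taken to be $\{T1\}$-dependent.
\end{theorem}

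This answers affirmatively the two questions on $\{T1\}$-dependence in the introduction of \cite{KOT}. We do not settle the remaining question there, whether every diagram belongs to a $\{T2\}$-dependent pair.

\section{$\{T1,T2\}$-dependent pairs}\label{sec:one}

\subsection{Colorings}
Let $*$ be a binary operation on $\Z/3$ with
\begin{equation}\label{eq:ax}
a*a=a,\qquad (a*b)*b=a .
\end{equation}
A \emph{$*$-coloring} of a diagram gives each sheet an element of $\Z/3$ so that, at each double point with upper color $b$, the two lower colors have the form $a$ and $a*b$. By \eqref{eq:ax}, this rule is symmetric in the two lower sheets, so no orientation is needed. Every constant assignment is a coloring. We use two operations:
\[
a\fox b=2b-a,\qquad\qquad
a\circ b=\begin{cases} a\fox b & \text{if } b\neq0,\\ a & \text{if } b=0.\end{cases}
\]
The $\fox$-colorings are the \emph{Fox $3$-colorings}. The operation $\circ$ is that of \cite{CG,KOT}.

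The following standard fact is proved for completeness.

\begin{lemma}\label{lem:five}
Suppose that $D$ and $D'$ differ by a move of type $B1$, $B2$, $D1$, $D2$ or $BT$. Then each $*$-coloring of $D$ agrees outside the ball of the move with exactly one $*$-coloring of $D'$.
\end{lemma}

\begin{proof}
Over the ball there is a disk $U$, and possibly a lower disk $V$. Consider a coloring in the ball, before or after the move.

Wherever a disk crosses itself, the three colors are equal. Indeed, if the double arc ends at a branch point, this holds near that point, and passing under the other disk changes the three colors alike. The only other case is the unbroken arc in $B2$. It cuts the disk into two sheets, one of which is also the upper sheet, so $a*a=a$ applies.

Hence $U$ has a single color $b$, and the color of $V$ changes by $x\mapsto x*b$ at each passage under $U$ and nowhere else. Shade the complement of the projection of $U$ in the ball like a checkerboard, with the same shading on the boundary for $D$ and $D'$. Then $V$ has some color $a$ in the white regions and the color $a*b$ in the black ones. Conversely, every choice of $b$, and of $a$ if $V$ is present, gives a coloring. This description is the same for $D$ and $D'$, and the parameters can be read off on the boundary.
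\end{proof}

\subsection{Spinning a braid}
Let $\beta$ be a braid word whose closure is a knot. Closing all strands but the first gives a diagram $A_\beta$ of an arc. We read braids downwards, and in $\sigma_i$ the strand starting in position $i+1$ passes over. The colors in positions $i$ and $i+1$ then change by
\[
\sigma_i\colon (x,y)\mapsto(y,\,x*y),\qquad \sigma_i^{-1}\colon (x,y)\mapsto(y*x,\,x).
\]
The arc $A_\beta$ is colored if the initial and final colors agree in every position but the first.

Given a diagram $D$ of $F$, take a small flat disk of regular points. Replace a middle segment of one of its radii by a small copy of $A_\beta$, drawn in the half-plane spanned by that radius and the axis of the disk, and revolve about the axis. This is Artin's spinning \cite{Art}, performed locally. Call the result $D_\beta$.

The crossings of $A_\beta$ become double circles, so no triple point is added. If the arc is unknotted, then revolving an unknotting isotopy shows that $D_\beta$ is a diagram of $F$. Any coloring of $A_\beta$ extends to $D_\beta$: give the central disk the color of the inner end, and the rest of $D$ the color of the outer end.

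\subsection{Proof of Theorem~\ref{thm:one}}
Let $\beta=\sigma_1^{-1}\sigma_2\sigma_1\sigma_2$ and $D'=D_\beta$. Since $\sigma_2\sigma_1\sigma_2=\sigma_1\sigma_2\sigma_1$, this word represents the braid $\sigma_2\sigma_1$, whose arc is a straight arc with two kinks. So $D'$ is a diagram of $F$ with as many triple points as $D$.

Every $\circ$-coloring of $D$ gives a $\circ$-coloring of $D'$ that is constant on the modified disk, and different colorings give different ones. There is at least one more, because
\[
(0,2,1)\xrightarrow{\ \sigma_1^{-1}\ }(2,0,1)\xrightarrow{\ \sigma_2\ }(2,1,2)
\xrightarrow{\ \sigma_1\ }(1,0,2)\xrightarrow{\ \sigma_2\ }(1,2,1)
\]
is a non-constant $\circ$-coloring of $A_\beta$. Thus $D'$ has more $\circ$-colorings than $D$. By Lemma~\ref{lem:five}, any sequence of moves between them contains a move of type $T1$ or $T2$. \qed

\section{$\{T2\}$-dependent pairs}\label{sec:two}

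\subsection{Even diagrams}
At a triple point of a $*$-colored diagram, let $c$ be the color of the top sheet. Choose one side of this sheet. On that side, let $b$ be the middle color and $a$ one of the two bottom colors. As in quandle homology \cite{CJKLS}, call the triple point \emph{degenerate} if $a=b$ or $b=c$. The choices do not matter, because each map $x\mapsto x*y$ is a bijection fixing $y$.

The triple point in a move of type $BT$ is always degenerate. Indeed, the two parts of the branched disk are adjacent in height, and they have the same color by the proof of Lemma~\ref{lem:five}.

Call a diagram \emph{even} if, for every Fox $3$-coloring, the number of non-degenerate triple points with top color $0$ is even.

\begin{lemma}\label{lem:even}
Every Roseman move of type other than $T2$ takes even diagrams to even diagrams.
\end{lemma}

\begin{proof}
For the five types in Lemma~\ref{lem:five}, the colorings correspond bijectively, and there is no non-degenerate triple point in the ball.

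For type $T1$, let $U$, $V$, $W$ be the disks from top to bottom. Each of $U$ and $V$ separates the ball; call one of its sides black. Given $a,b,c$, color $U$ by $c$. Color $V$ by $b\fox c$ on the black side of $U$ and by $b$ on the other side. Color $W$ by
\[
a,\qquad a\fox b,\qquad a\fox c,\qquad (a\fox b)\fox c
\]
where it lies on the black side of neither disk, of $V$ only, of $U$ only, and of both, respectively. Since $(a\fox c)\fox(b\fox c)=(a\fox b)\fox c$, this is a coloring both before and after the move. Every coloring in the ball has this form, since the colors on a disk are determined by the higher disks and by its color at one boundary point. So the colorings again correspond bijectively. The two triple points in the ball have the same colors $(a,b,c)$, and together they contribute $0$ or $2$ to the count.
\end{proof}

\subsection{Fingers}
Let $E$ be a Fox-colored diagram, $q$ a double or triple point of $E$, and $d$ the color of some sheet. Join a regular point of that sheet to $q$ by a generic arc, which meets the double curves only at $q$. Thicken the arc to a thin $3$-ball $B$ with $q$ in its interior. We arrange that $\partial B$ is the union of a small disk $\Delta$ of regular points in the chosen sheet and a disk $\Delta'$ in general position with respect to $E$.

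No other part of the surface projects to $\Delta$. We may therefore lift $\Delta$ higher than the rest of the surface, and push it across $B$ to $\Delta'$ at that height. This isotopy gives a new diagram of the same surface-link, in which $\Delta'$ lies over everything it meets.

Give $\Delta'$ the color $d$, keep the colors outside $B$, and replace each color $x$ inside $B$ by $x\fox d$. The result is a Fox coloring, because $x\mapsto x\fox d$ is an automorphism of $(\Z/3,\fox)$. We call this operation \emph{pushing a finger of color $d$ over $q$}. The new triple points are the points where $\Delta'$ meets the double curves of $E$, and they all have top color $d$.

\subsection{Proof of Theorem~\ref{thm:two}}
The diagram $D$ is even, as it has no triple points. By Lemma~\ref{lem:even}, it suffices to find a diagram $D'$ of the same surface-link that is not even.

Add a constant to the given coloring so that some double point $q$ has upper color $1$ and lower colors $0$ and $2$. Push a finger of color $0$ over $q$. This creates exactly two triple points $\tau_1$ and $\tau_2$. Both have $(a,b,c)=(0,1,0)$, so both are non-degenerate.

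Now push a finger of color $1$ over $\tau_1$, and call the result $D'$. The top color at $\tau_1$ becomes $0\fox1=2$, the new triple points have top color $1$, and $\tau_2$ is untouched. Thus $\tau_2$ is the only triple point with top color $0$, and $D'$ is not even.

For the last assertion, let $O$ be the round sphere in $\R^3$. Then $O_{\sigma_1^3}$ is a diagram of the spun trefoil without triple points, and
\[
(0,1)\xrightarrow{\ \sigma_1\ }(1,2)\xrightarrow{\ \sigma_1\ }(2,0)\xrightarrow{\ \sigma_1\ }(0,1)
\]
gives a Fox coloring with three different colors at every double point. \qed

\begin{remark}
Any diagram without triple points can replace $O$ here. This gives $\{T2\}$-dependent pairs for surface-knots of every genus, orientable or not.
\end{remark}

\section{$\{T1\}$-dependent pairs}\label{sec:three}

Let $n(D)$ be the number of $\circ$-colorings of $D$ in which every triple point is degenerate.

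\begin{lemma}\label{lem:n}
The number $n(D)$ is unchanged by every Roseman move of type other than $T1$.
\end{lemma}

\begin{proof}
For the five types in Lemma~\ref{lem:five}, the colorings correspond bijectively, and any triple point in the ball is degenerate.

For type $T2$, take the three higher disks to be the coordinate planes. Take the lowest disk $W$ to be $x+y+z=t$, where $t$ passes from positive to negative values. Consider a coloring before the move with only degenerate triple points. Since the origin is degenerate, two coordinate planes that are adjacent in height have equal colors along their common line, say the $z$-axis. The coloring rule then gives two facts:
\begin{enumerate}
\item on each side of the plane $z=0$, the other two planes carry one and the same color;
\item the half-turn $\rho(x,y,z)=(-x,-y,z)$ preserves the colors of all three planes.
\end{enumerate}

The disk $W$ meets every octant except the negative octant $N$. Give each of these seven octants the color that $W$ has in it. Two of them that share a wall of color $e$ have colors of the form $u$ and $u\circ e$. By (1) and \eqref{eq:ax}, two of them that are exchanged by $\rho$ have the same color. Give $N$ the color of $\rho(N)$. The eight colors are now $\rho$-invariant, so by (2) the rule also holds across the three walls of $N$. Restricting these colors to the new position of $W$ gives a coloring after the move. It is the only one that agrees with the given coloring outside the ball.

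The three new triple points lie on the negative half-axes. The one on the $z$-axis is degenerate by (1). The other two are degenerate because, by $\rho$-invariance, they have the same colors as the old triple points on the positive $x$- and $y$-axes. The same argument applies to the inverse move, so we have a bijection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Take $D'=D_\beta$ as in the proof of Theorem~\ref{thm:one}. The injection from colorings of $D$ to colorings of $D'$ keeps the colors at all triple points. The additional coloring is constant near all triple points. Hence $n(D')>n(D)$, and Lemma~\ref{lem:n} shows that $(D,D')$ is $\{T1\}$-dependent.
\end{proof}

\end{document}
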